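\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The speed of convergence of subcritical 2D oriented percolation\\ seen from its rightmost point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subcritical planar oriented percolation, started from an infinite set and seen from its rightmost point, is known to converge to a quasi-stationary distribution. We show that for every $p<p_c$ the convergence is exponentially fast, uniformly in the initial set, and we identify the exact exponential rate. Let $\lambda^{n+o(n)}$ be the probability that one site survives up to time $n$. For $p\le1/2$ the rate is $\lambda$ itself, and the worst-case total variation distance in a window of $L\ge 2n$ sites is of exact order $\min\{1,L\lambda^n\}$. For larger $p$ the rate is still $\lambda$ unless an explicit convex function has a second zero, in which case that zero gives the rate.
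\end{abstract}

\section{Introduction and main results}

\subsection{Background}

For $p\ge p_c$, planar oriented percolation seen from its right edge has an invariant measure \cite{D}. Convergence to it follows from the arguments given for the contact process by Galves and Presutti \cite{GP} and by Cox, Durrett and Schinazi \cite{CDS}. For $p<p_c$ no invariant measure exists \cite{S}. Nevertheless, Andjel \cite{A} showed that the process converges in distribution from each infinite initial set. The limit is the Yaglom limit constructed by Ferrari, Kesten and Mart\'inez \cite{FKM}.

Later work has dealt with the contact process. Andjel, Ezanno, Groisman and Rolla \cite{AEGR} proved the analogous theorem, and their proof gives convergence in total variation in a window of linear size. Sturm and Swart \cite{SS} studied the process seen from a typical infected site. Deshayes and Rolla \cite{DR} obtained a marked Poisson scaling limit in every dimension, which shows that distinct surviving clusters are typically at an exponentially large distance from each other. Arrejor\'ia, Groisman and Rolla \cite{AGR} proved a version of the Yaglom limit that is uniform in the finite initial set, pointed out the range of windows in which it holds, and deduced that the quasi-stationary distribution is unique.

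These theorems come without a speed of convergence. The proofs in \cite{A,AEGR,DR,AGR} locate a renewal point and then invoke the qualitative Yaglom limit. In this paper we determine the speed for planar oriented percolation, by means of an exact renewal equation.

\subsection{Definitions}

Our notation follows \cite{A}. Let $\Lambda=\{(x,n)\in\Z^2: n\ge0,\ x+n\in2\Z\}$. Two oriented bonds leave each $(x,n)\in\Lambda$, towards $(x\pm1,n+1)$. Bonds are independently open with probability $p$. We call $n$ the level of $(x,n)$. For $A\subset2\Z$, let $\xi_n^A$ be the set of those $y$ such that an open path leads from $A\times\{0\}$ to $(y,n)$, and write $\xi^x_n$ when $A=\{x\}$. If $\xi_n^A$ is nonempty and bounded above, put
\[
\zeta_n^A=\xi_n^A-\max\xi_n^A .
\]
Let $\bar S$ be the space of subsets of $2\Z_-=\{0,-2,-4,\dots\}$, with the product topology. Let $S$ and $S_0$ consist of the infinite and of the finite elements of $\bar S$ that contain $0$. For $A\in S$ we denote by $\mu_n^A$ the law of $\zeta_n^A$. We denote by $\nu_n$ the law of $\zeta_n^0$ given $\xi_n^0\ne\varnothing$.

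For probability measures on $\bar S$, let $\|\mu-\mu'\|=\sup_E|\mu(E)-\mu'(E)|$. Let $\|\mu-\mu'\|_L$ be the same supremum over the events that depend only on the sites of $[-2L,0]$. Weak convergence is metrized by
\[
d(\mu,\mu')=\sum_{L\ge1}L^{-2}\|\mu-\mu'\|_L .
\]

We always assume $0<p<p_c$. Put
\[
s_n=P(\xi_n^0\ne\varnothing),\qquad m_n=E|\xi_n^0|,\qquad \lambda=\lim_n s_n^{1/n}.
\]
The Markov property gives $s_{n+k}\ge s_ns_k$ and $m_{n+k}\le m_nm_k$, and clearly $s_n\le m_n\le(n+1)s_n$. Hence the limit exists, $\lambda\ge p$, and
\begin{equation}\label{sm}
s_n\le\lambda^n\le m_n\le(n+1)\lambda^n .
\end{equation}
Since $s_n$ decays exponentially for $p<p_c$ \cite[Section 7]{D}, we have $\lambda<1$. Every $p\le1/2$ is subcritical, because $m_2=4p^2-p^4<1$ for $p$ up to and slightly beyond $1/2$. The letters $c,C$ stand for positive constants that depend only on $p$ and may change from line to line. The meaning of ``$n$ large'' also depends only on $p$.

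To define the rate, let
\begin{equation}\label{qdef}
q_t=p^2\,P\bigl(\xi_{t-1}^0\ne\varnothing,\ \xi_{t-1}^2\ne\varnothing,\ \min\xi_{t-1}^2=\max\xi_{t-1}^0+2\bigr),\qquad t\ge1,
\end{equation}
and
\begin{equation}\label{gdef}
g(z)=1-2pz+p^2\sum_{t\ge1}q_tz^{t+1},\qquad z\ge0 .
\end{equation}
We will see that this convex function is finite on $[0,\lambda^{-2})$, that its first zero is $1/\lambda$, and that it has at most one more zero $z_2$ in that interval. Define
\[
\theta=\begin{cases}1/(\lambda z_2)&\text{if $g$ has a zero $z_2\in(\lambda^{-1},\lambda^{-2})$},\\ \lambda&\text{otherwise.}\end{cases}
\]

\subsection{Theorems}

We first recall the known result. Its first assertion comes from \cite{FKM}, and the second is the main theorem of \cite{A}.

\begin{theorem}\label{old}
The measures $\nu_n$ converge to a probability measure $\nu$ on $S_0$. For each $A\in S$, the measures $\mu_n^A$ converge weakly to $\nu$.
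\end{theorem}

Our main result concerns
\[
D_n(L)=\sup_{A\in S}\|\mu_n^A-\nu\|_L .
\]

\begin{theorem}\label{main}
Let $0<p<p_c$. Then $\lambda\le\theta\le\bigl(1+\frac14(1-\lambda)^5\bigr)^{-1}<1$, and the following hold.
\begin{itemize}
\item[(a)] For all $n,L\ge1$,
\[
D_n(L)\le C\,(L\lambda^n+n^2\theta^n).
\]
\item[(b)] For $n$ large and $L\ge2n$,
\[
D_n(L)\ge c\,\min\{1,\ L\lambda^n+\theta^n/n\}.
\]
\item[(c)] Suppose $p\le1/2$, or more generally $g(\lambda^{-2})<0$. Then $\theta=\lambda$, and for all $n,L\ge1$,
\[
\|\nu_n-\nu\|\le C\lambda^n,\qquad D_n(L)\le C(L+n)\lambda^n .
\]
In particular, for $n$ large and $L\ge2n$,
\[
c\min\{1,L\lambda^n\}\le D_n(L)\le C\min\{1,L\lambda^n\}.
\]
\end{itemize}
\end{theorem}

Thus, for every $p<p_c$, we have $D_n(L(n))\to0$ if and only if $L(n)\lambda^n\to0$. We also obtain the speed of the weak convergence in Theorem \ref{old}, measured in the metric $d$.

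\begin{corollary}\label{cor}
For every $p\in(0,p_c)$,
\[
\lim_{n\to\infty}\Bigl(\sup_{A\in S}d(\mu_n^A,\nu)\Bigr)^{1/n}=\theta .
\]
If $p\le1/2$, then $c\,n\lambda^n\le\sup_{A\in S}d(\mu_n^A,\nu)\le C\,n\lambda^n$ for $n$ large.
\end{corollary}

\begin{remark}
Two questions are not settled here. We expect that $\theta=\lambda$ for all $p<p_c$, but we prove it only for $p\le1/2$. For the remaining values of $p$ it is equivalent to the single inequality $g(\lambda^{-2})\le0$. Also, for windows with $L<2n$ we prove only the upper bounds.
\end{remark}

The equation $\sum_n m_nz^n=1/g(z)$ that underlies our proofs is a form of the non-nodal graph expansion of the pair-connectedness. That expansion rests on \cite{AE} and is used to compute low-density series \cite{J}. What we exploit is that, in the plane, its kernel beyond the first step is minus a probability, and that this probability involves two disjoint paths. Separating the decay rate of a renewal kernel from that of the connection probability is the mass gap idea of Ornstein--Zernike theory \cite{CCC}.

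In Section \ref{s2} we outline the argument, state three lemmas and derive Theorem \ref{main} and Corollary \ref{cor} from them. The lemmas are proved in Section \ref{s3}.

\section{Proof of Theorem \ref{main}}\label{s2}

We begin with three elementary facts. The first is time reversal: turning the levels $0,\dots,n$ upside down preserves the law of the bonds. In particular, $P(y\in\xi_n^{2\Z})=s_n$ for $(y,n)\in\Lambda$.

The second is planarity. Two paths that exchange their order have a common vertex. Hence, if every point of $U$ is smaller than every point of $V$, which we write $U<V$, then
\begin{equation}\label{order}
\xi_n^U\setminus\xi_n^V<\xi_n^V\qquad\text{and}\qquad \xi_n^U<\xi_n^V\setminus\xi_n^U .
\end{equation}

The third concerns exploration. For finite $V\subset2\Z$, let $\F_n^V$ be the $\sigma$-algebra that records which points of levels $0,\dots,n-1$ are reached from $V$, and the states of the bonds leaving these points. Given $\F_n^V$, the other bonds are independent and open with probability $p$. An open path that ends at level $n$ outside $\xi_n^V$ uses only these other bonds. So for every $U\subset2\Z$ and every $y$,
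\begin{equation}\label{explore}
P(y\in\xi_n^U\setminus\xi_n^V\mid\F_n^V)\le P(y\in\xi_n^U)\le\lambda^n,
\qquad
P(\xi_n^U\setminus\xi_n^V\ne\varnothing\mid\F_n^V)\le|U|\lambda^n .
\end{equation}

Here is the plan. As in \cite{A}, we single out the rightmost point $x$ of $A$ that survives up to level $n$, and we discard the points to its left. We must then understand $\zeta_n^x$ conditioned on the survival of $x$ and on the extinction of the points to its right. Instead of waiting for the second condition to be forgotten, we compute its effect. The common descendants of two ordered sets turn out to be the descendants of a single space-time point. This expresses the conditioned law in terms of $\nu_0,\dots,\nu_n$, up to an error that requires two disjoint crossings. The same observation gives a renewal equation for the $\nu_n$ themselves.

The first lemma treats one initial point, and the second treats the additional conditioning. We write $H_k=\{2,4,\dots,2k\}$.

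\begin{lemma}\label{one}
We have $\theta^{-1}\ge1+\frac14(1-\lambda)^5$, and:
\begin{itemize}
\item[(a)] $\|\nu_n-\nu\|\le C(n+1)\theta^n$ for $n\ge0$;
\item[(b)] if $g(\lambda^{-2})<0$, then $\theta=\lambda$ and $\|\nu_n-\nu\|\le C\lambda^n$ for $n\ge0$;
\item[(c)] $\nu\{B:B\not\subset[-2k,0]\}\le C\lambda^k$ for $k\ge0$;
\item[(d)] if $\theta>\lambda$, then $\|\nu_n-\nu\|_n\ge c\,\theta^n/n$ for $n$ large.
\end{itemize}
\end{lemma}

\begin{lemma}\label{two}
There is $c_0>0$ such that for $n$ large:
\begin{itemize}
\item[(a)] for every $k\ge n$,
\[
P(\xi_n^0\ne\varnothing,\ \xi_n^{H_k}=\varnothing)\ge(c_0-2k\lambda^n)\lambda^n;
\]
\item[(b)] for every $M\subset H_n$, the law $\nu_n^M$ of $\zeta_n^0$ given $\{\xi_n^0\ne\varnothing,\ \xi_n^M=\varnothing\}$ satisfies
\[
\|\nu_n^M-\nu\|\le C\Bigl(n\lambda^n+\sum_{t=0}^n\lambda^t\|\nu_{n-t}-\nu\|\Bigr).
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{three}
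If $p\le1/2$, then $g(\lambda^{-2})<0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The bounds on $\theta$ follow from its definition and Lemma \ref{one}. Since $D_n(L)\le1$, we may assume that $n$ is large. For $A\in S$, let
\[
X=\max\{x\in A:\xi_n^x\ne\varnothing\}.
\]
This is a.s.\ well defined, because points at mutual distance greater than $2n$ survive up to level $n$ independently.

\emph{Upper bounds.} Fix $x\in A$ and put $V=A\cap[x,\infty)$. The event $\{X=x\}$ belongs to $\F_n^V$. On this event $\xi_n^V=\xi_n^x$ and, by \eqref{order}, $\max\xi_n^A=\max\xi_n^x$. Applying \eqref{explore} to the $L$ sites to the left of this maximum, we get
\begin{equation}\label{left}
P\bigl(\zeta_n^A\cap[-2L,0]\ne\zeta_n^x\cap[-2L,0]\bigm|X=x\bigr)\le L\lambda^n .
\end{equation}

Next, split the points to the right of $x$ into
\[
M=A\cap(x,x+2n],\qquad M'=A\cap(x+2n,x+4n],\qquad M''=A\cap(x+4n,\infty).
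\]
Put $G=\{\xi_n^x\ne\varnothing,\ \xi_n^M=\varnothing\}$ and $G''=G\cap\{\xi_n^{M''}=\varnothing\}$. Up to level $n$, the bonds that can be used from $\{x\}\cup M$ are distinct from those that can be used from $M''$. Hence the law of $\zeta_n^x$ given $G''$ equals its law given $G$, which is $\nu_n^{M-x}$.

On $G''$, the descendants at level $n$ of $\{x\}\cup M\cup M''$ lie in $(-\infty,x+n]$, while $\xi_n^{M'}\subset(x+n,\infty)$. So \eqref{explore} gives $P(\xi_n^{M'}\ne\varnothing\mid G'')\le n\lambda^n$. Since $\{X=x\}=G''\cap\{\xi_n^{M'}=\varnothing\}$, the law of $\zeta_n^x$ given $X=x$ is within total variation distance $n\lambda^n$ of $\nu_n^{M-x}$. We combine this with \eqref{left} and Lemma \ref{two}(b), and average over $x$:
\[
D_n(L)\le C\Bigl((L+n)\lambda^n+\sum_{t=0}^n\lambda^t\|\nu_{n-t}-\nu\|\Bigr).
\]
Part (a) now follows from Lemma \ref{one}(a) and $\lambda\le\theta$. The upper bounds in (c), and the equality $\theta=\lambda$, follow from Lemmas \ref{one}(b) and \ref{three}.

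\emph{Lower bounds.} Let $L\ge2n$ and $k=L-n$, so that $k\ge n$ and $k\ge L/2$. First take $A=2\Z_-$. Condition on $\{X=x\}$ and on $r=\max\xi_n^x$, which is at most $x+n$. The $k$ sites of level $n$ in $[r-2L,r-2n-2]$ are at most $x-n-2$. Paths from level $0$ to these sites start in $A$, and they use no bond that can be used from $[x,\infty)$. By time reversal, the conditional probability that one of these sites belongs to $\xi_n^A$ is $P(\xi_n^{H_k}\ne\varnothing)$.

Let $k'=\min\{k,\lfloor c_0\lambda^{-n}/4\rfloor\}$, which is at least $n$ for $n$ large. Decomposing according to the rightmost surviving point of $H_{k'}$ and using Lemma \ref{two}(a), we find
\[
P(\xi_n^{H_k}\ne\varnothing)\ge k'\,P(\xi_n^0\ne\varnothing,\ \xi_n^{H_{k'}}=\varnothing)\ge\tfrac12c_0k'\lambda^n\ge c\min\{1,L\lambda^n\}.
\]
This bounds from below the $\mu_n^{2\Z_-}$-probability of having a point in $[-2L,-2n-2]$. By Lemma \ref{one}(c), the $\nu$-probability of the same event is at most $C\lambda^n$. As $L\ge2n$, we conclude that for $n$ large
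\begin{equation}\label{halfline}
\|\mu_n^{2\Z_-}-\nu\|_L\ge c\min\{1,L\lambda^n\}.
\end{equation}
This proves (b) when $\theta=\lambda$.

If $\theta>\lambda$, consider also $A=\{0,-N,-2N,\dots\}$ with $N=2L+2n+2$. The sets $\xi_n^x$, $x\in A$, are independent and lie at distance greater than $2L$ from each other. Therefore $\zeta_n^A\cap[-2L,0]$ has law $\nu_n$, and Lemma \ref{one}(d) gives $D_n(L)\ge c\,\theta^n/n$. Together with \eqref{halfline}, this proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\sum_{L\ge1}L^{-2}\min\{1,L\lambda^n\}\le Cn\lambda^n$. So Theorem \ref{main} bounds $\sup_Ad(\mu_n^A,\nu)$ by $Cn^2\theta^n$ in general, and by $Cn\lambda^n$ if $p\le1/2$. Summing \eqref{halfline} over $2n\le L\le\lambda^{-n}$ with weights $L^{-2}$ gives the lower bound $cn\lambda^n$. Theorem \ref{main}(b) with $L=2n$ gives the lower bound $c\,\theta^n/n^3$.
\end{proof}

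\section{Proofs of Lemmas \ref{one}, \ref{two} and \ref{three}}\label{s3}

In this section, a \emph{shape function} is a translation invariant real function $\varphi$ on the finite subsets of $\Z$ with $\varphi(\varnothing)=0$. Every function on $S_0$ extends to a shape function. We write $\Phi_n=E\varphi(\xi_n^0)$, so that $\Phi_n=s_n\nu_n(\varphi)$.

Let $U<V$ be subsets of $2\Z$, with $U$ finite, and abbreviate $U_n=\xi_n^U$ and $V_n=\xi_n^V$. A point $(y,t)\in\Lambda$ with $t\ge1$ is a \emph{junction} for $(U,V)$ if $U_{t-1}$ and $V_{t-1}$ are nonempty,
\[
\max U_{t-1}=y-1,\qquad \min V_{t-1}=y+1,
\]
and both bonds entering $(y,t)$ are open. Each level contains at most one junction. Let $q_t(U,V)$ be the probability that level $t$ contains one. Then \eqref{qdef} reads $q_t=q_t(\{0\},\{2\})$.

A junction for $(\{0\},V)$ at level $t$ requires that $\xi_{t-1}^0\ne\varnothing$ and that the site $\max\xi_{t-1}^0+2$ belong to $V_{t-1}\setminus\xi_{t-1}^0$. Conditioning on $\F_{t-1}^{\{0\}}$ and using \eqref{explore}, \eqref{sm} and $p\le\lambda$, we obtain
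\begin{equation}\label{qbound}
q_t(\{0\},V)\le p^2s_{t-1}\lambda^{t-1}\le\lambda^{2t},
\qquad
\sum_{j\ge1}q_t(\{0\},\{2j\})\le p^2s_{t-1}m_{t-1}\le t\lambda^{2t}.
\end{equation}
In particular, $g$ is finite on $[0,\lambda^{-2})$.

\begin{lemma}\label{junction}
For every shape function $\varphi$ and every $n\ge0$,
\begin{equation}\label{common}
E\varphi(U_n\cap V_n)=\sum_{t=1}^nq_t(U,V)\,\Phi_{n-t}.
\end{equation}
\end{lemma}

\begin{proof}
Let $W_t=U_t\cap V_t$, so $W_0=\varnothing$. Every point reached by an open bond from $W_{t-1}$ belongs to $W_t$.

Suppose that $y\in W_t$ is not reached in this way. Then $(y,t)$ receives an open bond from $U_{t-1}\setminus V_{t-1}$ and another from $V_{t-1}\setminus U_{t-1}$. By \eqref{order}, the first comes from $y-1$, the second comes from $y+1$, and these two sites are $\max U_{t-1}$ and $\min V_{t-1}$. Hence $(y,t)$ is a junction. Conversely, if $(y,t)$ is a junction, then $W_{t-1}=\varnothing$ and $W_t=\{y\}$.

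Thus $(W_t)$ starts from a single point at each junction, consists of the descendants of that point until they die out, and then stays empty until the next junction. In particular, at most one junction has descendants at level $n$. Therefore
\[
\varphi(W_n)=\sum_{t=1}^n\sum_y\one\{(y,t)\text{ is a junction}\}\;\varphi\bigl(\{u:\text{an open path leads from $(y,t)$ to $(u,n)$}\}\bigr).
\]
In each term, the first factor depends on the bonds below level $t$ and the second on the bonds above it. Taking expectations gives \eqref{common}.
\end{proof}

We now derive the renewal equation. For a shape function $\varphi$, put $\psi_0=\varphi(\{0\})$ and
\[
\psi_{n+1}=p^2E\bigl[\varphi(\xi_n^0\cup\xi_n^2)+\varphi(\xi_n^0\cap\xi_n^2)-\varphi(\xi_n^0)-\varphi(\xi_n^2)\bigr],\qquad n\ge0 .
\]
The expression in brackets vanishes unless $\xi_n^2$ and $\xi_n^0\setminus\xi_n^2$ are both nonempty. Hence, by \eqref{explore},
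\begin{equation}\label{psi}
|\psi_k|\le4\lambda^{2k}\qquad\text{if }|\varphi|\le1 .
\end{equation}
Conditioning on the two bonds leaving the origin, and then using \eqref{common}, we get
\[
\Phi_{n+1}=2p(1-p)\Phi_n+p^2E\varphi(\xi_n^0\cup\xi_n^2)=2p\,\Phi_n-p^2\sum_{t=1}^nq_t\Phi_{n-t}+\psi_{n+1}.
\]
In terms of formal power series, $g(z)\sum_n\Phi_nz^n=\sum_n\psi_nz^n$. For $\varphi(B)=|B|$ we have $\psi_0=1$ and $\psi_k=0$ for $k\ge1$. It follows that
\begin{equation}\label{renewal}
g(z)\sum_{n\ge0}m_nz^n=1,\qquad\text{and}\qquad \Phi_n=\sum_{k=0}^n\psi_km_{n-k}\quad\text{for every }\varphi .
\end{equation}

Put $a_n=\lambda^{-n}m_n$. Let $v_0=1$ and $v_n=a_n-a_{n-1}$ for $n\ge1$.

\begin{proposition}\label{means}
The first zero of $g$ is $1/\lambda$, and $g$ has at most one other zero in $[0,\lambda^{-2})$. Moreover:
\begin{itemize}
\item[(a)] $a_n$ increases to a finite limit $a$, $E|\xi_n^0|^2\le Cm_n$, and $s_n\ge cm_n\ge c\lambda^n$;
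\item[(b)] $\theta^{-1}\ge1+\frac14(1-\lambda)^5$ and $0\le v_n\le\theta^n$;
\item[(c)] if $\theta>\lambda$, then $v_n\ge c\,\theta^n$ for $n$ large;
\item[(d)] if $g(\lambda^{-2})<0$, then $\theta=\lambda$ and $\sum_nv_n\lambda^{-n}<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{sm}, the series $\sum m_nz^n$ is finite on $[0,1/\lambda)$ and tends to infinity as $z\uparrow1/\lambda$. So \eqref{renewal} shows that $g>0$ on $[0,1/\lambda)$ and $g(1/\lambda)=0$. Dividing out this zero gives
\begin{equation}\label{factor}
g(x/\lambda)=(1-x)(1-Y(x)),\qquad Y(x)=\sum_{k\ge1}y_kx^k,\qquad y_k=\sum_{j>k}p^2q_{j-1}\lambda^{-j}.
\end{equation}
We have $y_1>0$, and $0\le y_k\le\lambda^{k+1}/(1-\lambda)$ by \eqref{qbound}. Thus $Y$ is finite and strictly increasing on $[0,1/\lambda)$, which proves the assertion about the zeros of $g$. By \eqref{renewal} and \eqref{factor},
\begin{equation}\label{v}
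\sum_{n\ge0}v_nx^n=\frac1{1-Y(x)},\qquad\text{that is,}\qquad v_n=\sum_{k=1}^ny_kv_{n-k}\quad(n\ge1).
\end{equation}
Hence $v_n\ge0$. So $a_n$ is nondecreasing, which means that $m_{n-t}\le\lambda^{-t}m_n$.

(a) By time reversal and translation invariance, the expected number of pairs of points of $\xi_n^0$ at distance $2j$ is $E|\xi_n^0\cap\xi_n^{2j}|$. So \eqref{common} and \eqref{qbound} give
\[
E|\xi_n^0|^2=m_n+2\sum_{j\ge1}E|\xi_n^0\cap\xi_n^{2j}|\le m_n\Bigl(1+2\sum_{t\ge1}t\lambda^t\Bigr)\le\frac{2m_n}{(1-\lambda)^2}.
\]
By the Cauchy--Schwarz inequality, $s_n\ge m_n^2/E|\xi_n^0|^2\ge\frac12(1-\lambda)^2m_n$. Since $s_n\le\lambda^n$, this yields $a\le2(1-\lambda)^{-2}$.

(b) Letting $x\uparrow1$ in \eqref{v}, we find $1-Y(1)=1/a\ge\frac12(1-\lambda)^2$. Take $x=1+\frac14(1-\lambda)^5$. Then $1-\lambda x\ge\frac12(1-\lambda)$, and
\[
Y(x)-Y(1)\le\sum_{k\ge1}\frac{\lambda^{k+1}(x^k-1)}{1-\lambda}=\frac{\lambda^2(x-1)}{(1-\lambda)^2(1-\lambda x)}\le\tfrac12(1-\lambda)^2 .
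\]
So $Y(x)\le1$. By \eqref{factor} and the definition of $\theta$, we have $\theta^{-1}=\sup\{x<1/\lambda:Y(x)\le1\}$. This proves the bound on $\theta$. By monotone convergence, $Y(1/\theta)\le1$. The recursion in \eqref{v} then gives $v_n\le\theta^n$ by induction.

(c) If $\theta>\lambda$, then $(y_k\theta^{-k})_{k\ge1}$ is an aperiodic probability distribution with finite mean, and $(v_n\theta^{-n})$ is its renewal sequence. By the renewal theorem, $v_n\theta^{-n}$ converges to the inverse of that mean.

(d) Letting $x\uparrow1/\lambda$ in \eqref{factor}, we see that $g(\lambda^{-2})<0$ implies $Y(1/\lambda)<1$. Both claims follow, the second by \eqref{v}.
\end{proof}

We need one more identity. Let $H=\{2,4,6,\dots\}$ and $b_t=\lambda^{-t}q_t(\{0\},H)$. Then $b_1>0$ and $0\le b_t\le\lambda^t$. Decompose the event $\{y\in\xi_n^{2\Z}\}$ according to the rightmost point of level $0$ connected to $(y,n)$, and translate that point to the origin. This shows that $s_n=E|\xi_n^0\setminus\xi_n^H|$. Hence, by \eqref{common},
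\begin{equation}\label{sigma}
\lambda^{-n}s_n=a_n-\sum_{t=1}^nb_ta_{n-t}\ \longrightarrow\ \sigma:=a\Bigl(1-\sum_{t\ge1}b_t\Bigr).
\end{equation}
By Proposition \ref{means}(a), $\sigma>0$.

\begin{proof}[Proof of Lemma \ref{one}]
The bound on $\theta$ is in Proposition \ref{means}(b). Let $|\varphi|\le1$. By \eqref{renewal} and \eqref{psi},
\[
\Bigl|\lambda^{-n}\Phi_n-a\sum_{k\ge0}\psi_k\lambda^{-k}\Bigr|\le C\eta_n,\qquad\text{where}\quad\eta_n=\lambda^n+\sum_{k=0}^n\lambda^{n-k}(a-a_k).
\]
For $\varphi(B)=\one\{B\ne\varnothing\}$ this says $|\lambda^{-n}s_n-\sigma|\le C\eta_n$. Since $\nu_n(\varphi)=\Phi_n/s_n$ and $s_n\ge c\lambda^n$, we obtain
\begin{equation}\label{nu}
\nu(\varphi)=\frac a\sigma\sum_{k\ge0}\psi_k\lambda^{-k},\qquad \|\nu_n-\nu\|\le C\eta_n .
\end{equation}

(a) By Proposition \ref{means}(b), $a-a_k=\sum_{j>k}v_j\le C\theta^k$. So $\eta_n\le C(n+1)\theta^n$.

(b) By Proposition \ref{means}(d), $\theta=\lambda$ and $\sum_k\lambda^{-k}(a-a_k)\le C\sum_jv_j\lambda^{-j}<\infty$. So $\eta_n\le C\lambda^n$.

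(c) Let $\varphi$ be the indicator that the diameter exceeds $2k$. The sets appearing in the definition of $\psi_j$ have diameter at most $2j$, so $\psi_j=0$ for $j\le k$. Now use \eqref{nu} and \eqref{psi}.

(d) By \eqref{sigma} and the monotonicity of $(a_n)$,
\[
\frac{s_n}{m_n}-\frac\sigma a=\sum_{t=1}^nb_t\Bigl(1-\frac{a_{n-t}}{a_n}\Bigr)+\sum_{t>n}b_t\ge\frac{b_1v_n}{a}.
\]
Both ratios on the left lie in $(0,1]$. So Proposition \ref{means}(c) gives $a/\sigma-m_n/s_n\ge c\,\theta^n$ for $n$ large.

By Proposition \ref{means}(a), the second moment of $|B|$ under $\nu_n$ is bounded in $n$. Hence the mean of $|B|$ under $\nu$ is $\lim m_n/s_n=a/\sigma$. Let $f(B)=|B\cap[-2n,0]|$. Then $\nu_n(f)=m_n/s_n$, while part (c) gives $\nu(f)\ge a/\sigma-Cn\lambda^n$. Since $0\le f\le n+1$,
\[
(n+1)\|\nu_n-\nu\|_n\ge\nu(f)-\nu_n(f)\ge c\,\theta^n-Cn\lambda^n .
\]
As $\theta>\lambda$, this proves (d).
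\end{proof}

\begin{proof}[Proof of Lemma \ref{two}]
Let $M\subset H$ be finite and let $|\varphi|\le1$. The random variables
\[
\varphi(\xi_n^0)\one\{\xi_n^M=\varnothing\}\qquad\text{and}\qquad\varphi(\xi_n^0)-\varphi(\xi_n^0\cap\xi_n^M)
\]
differ by at most $2$. They coincide unless $\xi_n^M$ and $\xi_n^0\setminus\xi_n^M$ are both nonempty. By \eqref{explore}, this event has probability at most $|M|\lambda^{2n}$. So \eqref{common} gives
\begin{equation}\label{cond}
\Bigl|E\bigl[\varphi(\xi_n^0);\,\xi_n^M=\varnothing\bigr]-\Phi_n+\sum_{t=1}^nq_t(\{0\},M)\Phi_{n-t}\Bigr|\le2|M|\lambda^{2n}.
\end{equation}

(a) Let $t\le n\le k$. At level $t-1$, the descendants of $H\setminus H_k$ are at least $t+3$, whereas $\max\xi_{t-1}^0+2\le t+1$. Hence $q_t(\{0\},H_k)=q_t(\{0\},H)$. We apply \eqref{cond} with $\varphi(B)=\one\{B\ne\varnothing\}$:
\[
\lambda^{-n}P(\xi_n^0\ne\varnothing,\ \xi_n^{H_k}=\varnothing)\ge\lambda^{-n}s_n-\sum_{t=1}^nb_t\lambda^{-(n-t)}s_{n-t}-2k\lambda^n .
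\]
By \eqref{sigma} and dominated convergence, the first two terms on the right together tend to $\sigma(1-\sum_tb_t)=\sigma^2/a$. So we may take $c_0=\sigma^2/(2a)$.

(b) By (a) with $k=n$ and monotonicity in $M$, the conditioning event has probability at least $c_0\lambda^n/2$ for $n$ large. Given $\mathcal E\subset S_0$, take a shape function with $|\varphi|\le 1$ that equals $\one_{\mathcal E}-\nu(\mathcal E)$ on $S_0$. Then $|\Phi_j|\le\lambda^j\|\nu_j-\nu\|$. By \eqref{cond} and \eqref{qbound},
\[
\bigl|E[\varphi(\xi_n^0);\,\xi_n^M=\varnothing]\bigr|\le\lambda^n\Bigl(2n\lambda^n+\sum_{t=0}^n\lambda^t\|\nu_{n-t}-\nu\|\Bigr).
\]
Dividing by the probability of the conditioning event finishes the proof.
\end{proof}

For Lemma \ref{three} we must bound $\sum_tq_t\lambda^{-2t}$, a series whose convergence does not follow from \eqref{qbound}. We will build a nonnegative supermartingale that loses a definite amount at each junction. Its ingredient is the shape function
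\[
h(B)=\lim_{n\to\infty}\frac{E|\xi_n^B|}{m_n},
\]
defined for finite $B\subset2\Z$ and, by translation, for finite $B\subset2\Z+1$. The limit exists by induction on $|B|$: apply \eqref{common} to $U=\{\min B\}$ and $V=B\setminus U$, and use \eqref{qbound}, Proposition \ref{means}(a) and dominated convergence.

The function $h$ is nondecreasing, and
\[
h(\{0\})=1,\qquad h(\{0,2\})=2-w,\qquad\text{where}\quad w=\sum_{t\ge1}q_t\lambda^{-t}.
\]
In particular $w\le1$. The Markov property and $m_{n+1}/m_n\to\lambda$ give
\begin{equation}\label{eigen}
Eh(\xi_1^B)=\lambda h(B).
\end{equation}
Finally, if $B\subset B'$ and $y\notin B'$, then
\begin{equation}\label{increment}
h(B'\cup\{y\})-h(B\cup\{y\})\ge(1-p)^2\bigl(h(B')-h(B)\bigr).
\end{equation}
To see this, restrict the expectation of $|\xi_n^{B'\cup\{y\}}\setminus\xi_n^{B\cup\{y\}}|$ to the event that both bonds leaving $(y,0)$ are closed.

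\begin{proof}[Proof of Lemma \ref{three}]
Put $\kappa=p(1-w)\ge0$ and $u=\lambda/p$. The equation $g(1/\lambda)=0$ says that
\[
u=2-pw=2-p+\kappa .
\]

\emph{Step 1: $\kappa\le1/3$.} Directly from \eqref{qdef}, $q_1=p^2$ and $q_2=2p^4(1-p)$. Hence
\[
pw\ge\frac{p^2}{u}+\frac{2p^3(1-p)}{u^2}.
\]
Since $u\le2$, this gives $pw\ge p^2/2$, and so $u\le2-p^2/2$. Inserting this improved bound, we get
\[
\kappa=p-pw\le p-\frac{p^2}2\Bigl(1+\frac{p^2}4\Bigr)-\frac{p^3(1-p)}2\Bigl(1+\frac{p^2}2\Bigr).
\]
The derivative of the right-hand side is at least $1-p-\frac32p^2(1-p)-\frac54p^4$, which is positive on $[0,1/2]$. Its value at $p=1/2$ is $85/256<1/3$.

\emph{Step 2: the supermartingale.} Let $U_t=\xi_t^0$ and $V_t=\xi_t^2$, and define
\[
\Psi_t=h(U_t\setminus V_t)\,\bigl[h(V_t)-h(U_t\cap V_t)\bigr]\ge0 .
\]
Then $\Psi_0=1$. Let $\mathcal G_t$ be generated by the bonds below level $t$. Let $\hat U$ and $\hat W$ be the sets reached in one step from $U_t\setminus V_t$ and from $U_t\cap V_t$, respectively, and put
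\[
\hat\Psi_{t+1}=h(\hat U)\,\bigl[h(V_{t+1})-h(\hat W)\bigr].
\]
Given $\mathcal G_t$, the two factors depend on disjoint sets of bonds. So \eqref{eigen} gives $E(\hat\Psi_{t+1}\mid\mathcal G_t)=\lambda^2\Psi_t$. Moreover, $U_{t+1}\setminus V_{t+1}\subset\hat U$ and $\hat W\subset U_{t+1}\cap V_{t+1}$. Hence $\Psi_{t+1}\le\hat\Psi_{t+1}$.

Now condition on $\mathcal G_t$ and on $(y,t+1)$ being a junction. Then $\hat W=\varnothing$, $\hat U=B\cup\{y\}$ and $V_{t+1}=\{y\}\cup B'$, where $B<\{y\}<B'$. The random sets $B$ and $B'$ are conditionally independent. Each of the events $\{y-2\in B\}$ and $\{y+2\in B'\}$ has conditional probability at least $p$. Since $\Psi_{t+1}=h(B)\,[h(\{y\}\cup B')-1]$, we have
\[
\hat\Psi_{t+1}-\Psi_{t+1}=\bigl[h(B\cup\{y\})-h(B)\bigr]\,h(\{y\}\cup B')+h(B).
\]
The conditional mean of $h(\{y\}\cup B')$ is at least $1-p+p(2-w)=1+\kappa$. So the conditional mean of $\hat\Psi_{t+1}-\Psi_{t+1}$ is at least that of
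\[
K(B)=(1+\kappa)\,h(B\cup\{y\})-\kappa\,h(B).
\]
By Step 1, $(1+\kappa)(1-p)^2\ge(1+\kappa)/4\ge\kappa$. Thus \eqref{increment} shows that $K$ is nondecreasing in $B$. The conditional mean of $K(B)$ is therefore at least
\[
(1-p)K(\varnothing)+pK(\{y-2\})=(1+\kappa)^2-p\kappa=1+\kappa u .
\]

We have shown that $E\Psi_{t+1}+(1+\kappa u)\,q_{t+1}\le\lambda^2E\Psi_t$. Multiplying by $\lambda^{-2(t+1)}$ and summing over $t\ge0$ yields
\begin{equation}\label{threshold}
\sum_{t\ge1}q_t\lambda^{-2t}\le\frac1{1+\kappa u}.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{gdef} and \eqref{threshold},
\[
u^2g(\lambda^{-2})\le u^2-\frac2p+\frac1{1+\kappa u}.
\]
So it suffices to check that
\[
\Bigl(\frac2p-(2-p+\kappa)^2\Bigr)\bigl(1+\kappa(2-p+\kappa)\bigr)>1\qquad\text{for all }0<p\le\tfrac12,\ \ 0\le\kappa\le\tfrac13 .
\]
For fixed $\kappa$, both factors are nonincreasing in $p$ on this range and are positive at $p=1/2$. At $p=1/2$ their product is
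\[
\tfrac74-\tfrac38\kappa-\tfrac{15}4\kappa^2-\tfrac92\kappa^3-\kappa^4 .
\]
This decreases in $\kappa$ and equals $667/648>1$ at $\kappa=1/3$.
\end{proof}

\end{document}
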